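\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\begin{document}

\title{Interlace polynomials of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Tutte polynomial of an $n$-vertex planar graph can be computed in time $2^{O(\sqrt n)}$. We show that the interlace polynomial $q(G;x,y)$ of Arratia, Bollob\'as and Sorkin behaves quite differently. Fix algebraic numbers $x\neq1$ and $y$ such that
\[
y-1\neq\pm2^{j}(x-1)\qquad\text{for }j=0,1,2,\dots
\]
Then counting the satisfying assignments of a 3CNF formula of size $N$ reduces in polynomial time to evaluating $q$ at $(x,y)$ on unweighted planar graphs with $O(N\log^{3}N)$ vertices. Under the counting satisfiability hypothesis it follows that no algorithm for planar graphs runs in time $2^{O(n^{1-\varepsilon})}$. On the excluded lines time $2^{O(\sqrt n)}$ suffices. Under the same hypothesis the exponent $1/2$ is optimal there, apart from two lines and two points at which polynomial time suffices. This determines the exponent of the running time for simple planar graphs at every algebraic point. The proof uses vertex weights and pendant-twin reductions to transmit about $k^{2}$ bits across a separator with $k$ vertices.

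\bigskip

Keywords. interlace polynomial, planar graph, vertex weight, pendant vertex, twin vertex, nullity, binary matroid, computational complexity, satisfiability hypothesis

\bigskip

Mathematics Subject Classification. 05C31, 05C50, 68Q17
\end{abstract}

\section{Introduction}

The interlace polynomials arose in work of Arratia, Bollob\'as and Sorkin on Euler circuits \cite{A2,A}, and much of their theory has been guided by an analogy with the Tutte polynomial. The analogy extends to computation. Both polynomials are $\#P$-hard to evaluate at almost every point \cite{BH,JVW}, and both are tractable on graphs of bounded treewidth \cite{BH2,Ci}. Between these extremes lie the planar graphs, whose separators of size $O(\sqrt n)$ allow the Tutte polynomial to be computed in time $2^{O(\sqrt n)}$ \cite{SIT}. For the interlace polynomial, the algorithm of Bl\"aser and Hoffmann \cite{BH2} uses $2^{3k^{2}+O(k)}n$ operations at treewidth $k$. When $k$ is of order $\sqrt n$ this is no better than summing over all sets of vertices.

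\bigskip

In this paper we show that the loss is in the nature of the polynomial. We divide the algebraic points $(x,y)$ into three types, at which the evaluation of $q$ on planar graphs takes time $n^{O(1)}$, $2^{n^{1/2+o(1)}}$ and $2^{n^{1-o(1)}}$ respectively. Every point outside a countable family of lines through $(1,1)$ is of the third type. For instance the vertex-nullity polynomial $q_{N}(G;y)=q(G;2,y)$ of a planar graph can be evaluated in time $2^{O(\sqrt n)}$ at $y=3$ and $y=5$, but it requires time $2^{n^{1-o(1)}}$ at $y=1$ and $y=4$.

Our reductions are unconditional. To deduce lower bounds we assume the \emph{counting satisfiability hypothesis} \#SH, the counting form of a hypothesis of Stearns and Hunt \cite{SH}. By Lemma 2.1 of \cite{MIT} it is equivalent to the following statement: for no $\varepsilon>0$ can the satisfying assignments of a 3CNF formula of size $N$ be counted in time $2^{O(N^{1-\varepsilon})}$. Here the \emph{size} is the number of variables plus the number of clauses. The stronger exponential time hypothesis was recently refuted (see \cite{MIT}), and we do not use it.

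\bigskip

Section 2 contains the definitions and the upper bounds. In Section 3 we show that vertex weights allow a planar graph with $O(K^{2})$ vertices to imitate an arbitrary random graph with $K$ vertices and independent edges. Section 4 relates satisfying assignments to independent sets. Section 5 is the center of the argument: we encode a formula of size $N$ in the nullity distribution of a random graph with only $O(\sqrt N\log N)$ vertices, and we recover that distribution from evaluations at a single point. In Section 6 we use pendant-twin reductions to remove the weights. One parabola of points resists this method and is treated in Section 7. The classification is assembled in Section 8.

\bigskip

Several earlier results should be mentioned. Bl\"aser and Hoffmann \cite{BH} proved $\#P$-hardness for general graphs at the real algebraic points outside five lines, and Whistler \cite{Wh} proved it for looped circle graphs at the rational points $(x,1)\neq(1,1)$. Their graphs are not planar, and we know of no earlier hardness result for planar graphs off the line $x=1$, where $q$ is the independence polynomial. The weighted polynomials and their pendant-twin reductions are due to Traldi \cite{Tr}, who extended results of \cite{A2,BH,EMS}.

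Interpolation with gadgets of polylogarithmic size was used in \cite{DHMTW,Ho}. The idea that a cut of rank $k$ can carry $k^{2}$ bits appears in the lower bounds for rank-width of Bergougnoux, Korhonen and Nederlof \cite{BKN}. Their graphs have $2^{\Omega(k)}$ vertices, whereas ours must be planar and have about $k^{2}$. Nearly exponential lower bounds on planar graphs are known for some problems of a different kind, notably subgraph isomorphism \cite{BNZ}.

\section{Expansions and reductions}

All graphs are simple. We write $r(G)$ and $\nu(G)$ for the rank and nullity of the adjacency matrix over $GF(2)$; the rank is always even. We use $0^{0}=1$, and $[P]$ denotes 1 or 0 according as $P$ is true or false.

The point $(x,y)$ is fixed and algebraic. All arithmetic takes place in a number field that depends only on this point, and implied constants may depend on it too. A \emph{reduction} between computational problems is a polynomial-time Turing reduction. A \emph{known factor} is a nonzero number computable in polynomial time.

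\begin{definition}
The \emph{interlace polynomial} of $G$ is
\[
q(G)=q(G;x,y)=\sum_{S\subseteq V(G)}(x-1)^{r(G[S])}(y-1)^{\nu(G[S])}.
\]
\end{definition}

\begin{definition}
\label{types}A point $(x,y)$ is of \emph{type I} if $y-1=\pm(x-1)$ or if it is $(0,-1)$ or $(2,-1)$. A point not of type I is of \emph{type II} if $x=1$ or $y-1=\pm2^{j}(x-1)$ for some integer $j\geq1$. All other points are of \emph{type III}.
\end{definition}

When $x\neq1$ we put $u=x-1$ and $t=(y-1)/(x-1)$, so that
\[
q(G)=\sum_{S}u^{|S|}t^{\nu(G[S])}.
\]

\begin{proposition}
\label{upper}(a) At a point of type I, $q$ can be evaluated in polynomial time.

(b) At a point of type II, $q$ can be evaluated on $n$-vertex planar graphs in time $2^{O(\sqrt n)}$.
\end{proposition}

\begin{proof}
As ranks are even, $q(G;x,y)=q(G;2-x,y)$. Clearly $q(G;x,x)=x^{n}$. By \cite{BBCP}, $q(G;2,-1)=(-1)^{s}2^{n-s}$, where $s$ is the rank of the adjacency matrix plus the identity matrix. This proves (a).

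Suppose $t=\pm2^{j}$. Then $u^{|S|}t^{\nu(G[S])}=(\pm u)^{|S|}2^{j\nu(G[S])}$. The number $2^{j\nu(G[S])}$ counts the maps $\xi:S\rightarrow GF(2)^{j}$ that sum to zero on the neighborhood of each vertex of $G[S]$. Expressing these conditions by characters, and extending maps by zero outside $S$, we obtain
\[
q(G)=\sum_{\xi,\eta:V(G)\rightarrow GF(2)^{j}}\ \prod_{v}\Big([\xi_{v}=\eta_{v}=0]\pm\frac{u}{2^{j}}\Big)\prod_{vw\in E(G)}(-1)^{\xi_{v}\cdot\eta_{w}+\xi_{w}\cdot\eta_{v}}.
\]
This is a sum of products of vertex and edge factors, with a bounded number of states at each vertex. If $x=1$ then $q(G)$ is the sum of $(y-1)^{|S|}$ over the independent sets $S$, which has the same form. Such a sum is evaluated in time $2^{O(\sqrt n)}$ by trying all states on a balanced separator of size $O(\sqrt n)$ \cite{LT} and recursing on the parts.
\end{proof}

Until the end of Section 5 we assume $x\neq1$.

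\begin{definition}
If each vertex $v$ of $G$ has a pair of \emph{weights} $(\alpha(v),\beta(v))$, let
\[
Z(G)=\sum_{S\subseteq V(G)}\Big(\prod_{v\in S}\alpha(v)\Big)\Big(\prod_{v\notin S}\beta(v)\Big)t^{\nu(G[S])}.
\]
A vertex is \emph{plain} if its weights are $(u,1)$, and \emph{forced} if they are $(1,0)$.
\end{definition}

Thus $Z(G)=q(G)$ when all vertices are plain. In general $Z$ is the weighted vertex-nullity polynomial of \cite{Tr} evaluated at $t+1$, and the results of Section 3 of that paper take the following form. Two vertices are \emph{twins} if they have the same neighbors apart from each other.

\begin{lemma}
\label{red}\emph{\cite{Tr}} Let $a$ and $b$ have weights $(\alpha,\beta)$ and $(\alpha^{\prime},\beta^{\prime})$. Then $Z$ is unchanged if $b$ is deleted and $a$ is given the following weights.

(a) $(\alpha\beta^{\prime},\ \beta\beta^{\prime}+t\beta\alpha^{\prime}+\alpha\alpha^{\prime})$, if $b$ is pendant on $a$.

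(b) $(\alpha\beta^{\prime}+\beta\alpha^{\prime},\ \beta\beta^{\prime}+\alpha\alpha^{\prime})$, if $a$ and $b$ are adjacent twins.
\end{lemma}

We also need the pivot operation of \cite{A2}.

\begin{lemma}
\label{pivot}Let $p$ and $p^{\prime}$ be adjacent, and let $e$ and $f$ be the indicator vectors of their neighborhoods in $G-p-p^{\prime}$. Obtain $G^{\prime}$ from $G-p-p^{\prime}$ by adding $ef^{T}+fe^{T}$ to the adjacency matrix. Then $\nu(G[S\cup\{p,p^{\prime}\}])=\nu(G^{\prime}[S])$ for all $S\subseteq V(G^{\prime})$. In particular $Z(G)=Z(G^{\prime})$ if $p$ and $p^{\prime}$ are forced.
\end{lemma}

\begin{proof}
The adjacency matrix of $G^{\prime}[S]$ is the Schur complement of the nonsingular block indexed by $p$ and $p^{\prime}$.
\end{proof}

To \emph{split} a vertex $v$ is to attach a path $v,f,v^{\prime}$ with two new forced vertices, and to transfer some of the other edges at $v$ to $v^{\prime}$. Lemma \ref{pivot}, applied to $f$ and $v^{\prime}$, shows that splitting does not change $Z$. In particular an edge may be subdivided with an even number of forced vertices.

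\section{Crossings and optional edges}

\begin{lemma}
\label{cross}Suppose a weighted graph is drawn in the plane with $c$ crossings. By introducing $O(c)$ forced vertices we can make it planar without changing $Z$.
\end{lemma}

\begin{proof}
Subdivide edges so that each crossing involves two short edges $ab$ and $cd$ whose four ends are new vertices, used for no other crossing. The ends appear in the cyclic order $a,c,b,d$. Delete $ab$ and $cd$, introduce forced vertices $p$ and $p^{\prime}$, and insert the edges $pa$, $pc$, $pp^{\prime}$, $p^{\prime}b$, $p^{\prime}d$, $ad$ and $cb$. These can be drawn without crossings. Eliminating $p$ and $p^{\prime}$ by Lemma \ref{pivot} toggles $ab$, $ad$, $cb$ and $cd$, and so restores the original graph.
\end{proof}

Fix two vertices $a,b$ of a weighted graph. Let $E$ denote the operation of toggling the edge $ab$, and let $A$ and $B$ denote the operations of attaching a forced pendant vertex to $a$ and $b$ respectively. We extend these commuting operations, and $Z$, to linear combinations of graphs. By Lemma \ref{red}(a), $A$ changes the weights of $a$ from $(\alpha,\beta)$ to $(0,\alpha+t\beta)$. Consequently the relations
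\[
E^{2}=1,\qquad A^{2}=tA,\qquad B^{2}=tB,\qquad EA=A,\qquad EB=B
\]
may be used in computing $Z$.

A vertex pendant on $a$ with weights $(\alpha,\beta)$ acts as $\beta+\alpha A$, and similarly for $b$. By Lemma \ref{pivot}, a new path $a,p,p^{\prime},b$ whose inner vertices have weights $(w,1)$ and $(w^{\prime},1)$ acts as
\[
P(w,w^{\prime})=1+wA+w^{\prime}B+ww^{\prime}E.
\]
An \emph{edge gadget} is a finite collection of such pendant vertices and paths, with algebraic weights. It acts as the product of its members, and it can be drawn without crossings in place of an edge $ab$.

\begin{lemma}
\label{gadget}(a) If $\lambda\neq-1$ is algebraic then some edge gadget acts as a nonzero multiple of $1+\lambda E$.

(b) If $t\neq0$ then some edge gadget acts as a nonzero multiple of $1-(1-A/t)(1-B/t)$.
\end{lemma}

\begin{proof}
(a) Let $e_{\pm}=(1\pm E)/2$. These are orthogonal idempotents, and $e_{-}A=e_{-}B=0$. We must realize $e_{+}+\rho e_{-}$ up to a nonzero factor, where $\rho=(1-\lambda)/(1+\lambda)$. Choose $s\notin\{0,-t,-2t\}$, and choose $w,z$ with $w^{-1}+w=s$ and $z^{-1}-z=s+t$. Then
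\begin{align*}
P(w,w)&=w\big((s+A+B)e_{+}+(w^{-1}-w)e_{-}\big),\\
P(z,-z)&=z\big((s+t+A-B)e_{+}+(z^{-1}+z)e_{-}\big).
\end{align*}
The relations give $(s+A+B)(s+t+A-B)=(s+t)(s+2A)$ and $(s+2A)(s+2t-2A)=s(s+2t)$. Hence $P(w,w)P(z,-z)(s+2t-2A)$ is a nonzero multiple of $e_{+}+\rho_{s}e_{-}$, where
\[
\rho_{s}=\frac{(w^{-1}-w)(z^{-1}+z)}{s(s+t)},\qquad\rho_{s}^{2}=\frac{(s^{2}-4)((s+t)^{2}+4)}{s^{2}(s+t)^{2}}.
\]
At least one of $s=2$ and $s=-2$ is permitted, and it gives $\rho_{s}=0$. As $\rho_{s}^{2}\rightarrow1$ when $s\rightarrow\infty$, the rational function $\rho_{s}^{2}$ is not constant. Replacing $w$ with $w^{-1}$ changes the sign of $\rho_{s}$. Thus all but finitely many algebraic values of $\rho$ are realized. Every nonzero $\rho$ is a product of two realized values, so it is realized by the union of two gadgets.

(b) We have $(1+E)P(2,-\frac12)=4A-B$. The product
\[
(4A-B)(-3+4A/t)(3+B/t)
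\]
has the value $0$ at $(A,B)=(0,0)$, and the value $12t$ at $(t,0)$, $(0,t)$ and $(t,t)$. As $A/t$ and $B/t$ are commuting idempotents, it equals $12t\,(1-(1-A/t)(1-B/t))$.
\end{proof}

\begin{definition}
Suppose some edges $e$ of a graph $H$ are designated \emph{optional}, and are given weights $\lambda_{e}\neq-1$. For a set $Y$ of optional edges let $H_{Y}$ be obtained by deleting the optional edges outside $Y$. The \emph{nullity enumerator} of $H$ is
\[
N_{H}(\tau)=\sum_{Y}\Big(\prod_{e\in Y}\lambda_{e}\Big)\tau^{\nu(H_{Y})}.
\]
\end{definition}

If the weights are positive then $N_{H}$ is, up to normalization, the generating function for the nullity of a random graph with independent edges.

\begin{theorem}
\label{planar}Suppose $H$ has $K$ vertices, and its edge weights lie in a fixed finite set of algebraic numbers. In polynomial time we can construct a planar graph $G$ with $O(K^{2})$ vertices, and with vertex weights in a fixed finite set, such that $Z(G)$ is $N_{H}(t)$ times a known factor.
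\end{theorem}

\begin{proof}
Let every vertex of $H$ be forced, and replace each optional edge with a gadget from Lemma \ref{gadget}(a). The value of $Z$ is now $N_{H}(t)$ times a known factor.

Draw $K$ lines in general position, one for each vertex of $H$. Split each vertex $v$ repeatedly into a path along its line, with one copy of $v$ beside each intersection point. If $v$ and $w$ are joined by an edge or a gadget, transfer it to the two copies beside the intersection of their lines, and draw it in the corner between these copies. The resulting drawing has $O(K^{2})$ vertices and at most $\binom{K}{2}$ crossings. Apply Lemma \ref{cross}.
\end{proof}

\section{Independent sets}

If each vertex $v$ of a graph $F$ has a sign $z_{v}=\pm1$, let $i(F)$ be the sum of $\prod_{v\in S}z_{v}$ over the independent sets $S$.

\begin{lemma}
\label{sat}From a 3CNF formula of size $N$ we can construct in polynomial time a vertex-signed graph $F$ such that $i(F)$ is the number of satisfying assignments. We may require either (a) that $F$ have $O(N)$ vertices and edges, or (b) that $F$ be planar with $O(N^{2})$ vertices.
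\end{lemma}

\begin{proof}
A \emph{guard} for a set $X$ of vertices is a new vertex with sign $-1$ and neighborhood $X$. Summing over its presence or absence cancels the independent sets that miss $X$. Take a vertex with sign $1$ for each variable. For each negated occurrence of a variable $v$, take a new neighbor $v^{\prime}$ of $v$ with sign $1$, and a guard for $\{v,v^{\prime}\}$. Finally take a guard for the literals of each clause. The independent sets that are not cancelled correspond to the satisfying assignments. This proves (a).

If the variable-clause incidence graph is planar then so is $F$. Lichtenstein's reduction \cite{Li} makes the incidence graph planar by replacing each of $O(N^{2})$ crossings with a bounded number of variables and clauses, and this can be done without changing the number of satisfying assignments \cite{HMRS}. This proves (b).
\end{proof}

\begin{proposition}
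\label{ind}Suppose $t\neq0,\pm1$. Replace every edge of a vertex-signed graph $F$ with the gadget of Lemma \ref{gadget}(b), and give each $v\in V(F)$ the weights $\alpha(v)=z_{v}/(t-t^{-1})$ and $\beta(v)=1-\alpha(v)/t$. The resulting graph has $Z$ equal to $i(F)$ times a known factor.
\end{proposition}

\begin{proof}
Let $A_{v}$ attach a forced pendant vertex to $v$, and let $\Pi_{v}=1-A_{v}/t$. Up to a known factor we are applying $\prod_{vw\in E(F)}(1-\Pi_{v}\Pi_{w})$ to an edgeless graph. The $\Pi_{v}$ are commuting idempotents, so this operator is the sum of $\prod_{v\in S}\Pi_{v}\prod_{v\notin S}(1-\Pi_{v})$ over the independent sets $S$ of $F$. Applied to the isolated vertex $v$, the operator $1-\Pi_{v}$ gives $Z=\beta(v)+\alpha(v)/t=1$, and $\Pi_{v}$ gives $Z=\alpha(v)(t-t^{-1})=z_{v}$.
\end{proof}

\section{Nullity distributions}

The lines of Definition \ref{types} enter through the next proposition.

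\begin{proposition}
\label{extract}Suppose $t\neq\pm2^{j}$ for all integers $j\geq0$, and let $H$ have $K$ vertices. Obtain $H_{j}$ from $H$ by adjoining $j$ vertices, joined to each other and to all of $V(H)$ by optional edges of weight 1. Then the coefficients of $N_{H}$ can be computed in polynomial time from $N_{H_{0}}(t),\dots,N_{H_{K}}(t)$.
\end{proposition}

\begin{proof}
Let $M$ be an adjacency matrix of nullity $d$, and adjoin a vertex whose neighborhood vector $a$ is uniformly random. With probability $2^{-d}$ we have $a=Mv$ for some $v$. Then $a^{T}v=v^{T}Mv=0$, so the rank is unchanged and the nullity becomes $d+1$. Otherwise the rank rises by 2 and the nullity becomes $d-1$. For functions $\phi$ on the nonnegative integers define
\[
(T\phi)(d)=(1-2^{-d})\phi(d-1)+2^{-d}\phi(d+1),
\]
omitting the first term when $d=0$. Let $\phi_{s}(d)=s^{d}$. If $N_{H}(\tau)=\sum_{d=0}^{K}c_{d}\tau^{d}$ then
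\[
N_{H_{j}}(t)=2^{jK+\binom{j}{2}}\sum_{d=0}^{K}c_{d}\,(T^{j}\phi_{t})(d).
\]
It suffices to show that the matrix with entries $(T^{j}\phi_{t})(d)$, $0\leq j,d\leq K$, is nonsingular.

If $t=0$ then the entry is zero for $j<d$ and positive for $j=d$, so the matrix is triangular with nonzero diagonal. For $s\neq0$ we have
\[
T\phi_{s}=s^{-1}\phi_{s}+(s-s^{-1})\phi_{s/2}.
\]
Hence if $t\neq0$ then $T^{j}\phi_{t}$ is a linear combination of $\phi_{t},\phi_{t/2},\dots,\phi_{t/2^{j}}$. The last coefficient is $\prod_{i<j}(t/2^{i}-2^{i}/t)$, which is nonzero by hypothesis. The matrix is therefore the product of a nonsingular triangular matrix and a Vandermonde matrix with distinct nodes $t/2^{i}$.
\end{proof}

A single coefficient of $N_{H}$ can express the condition that a $k\times k$ matrix is zero. This is a system of $k^{2}$ equations, although it requires only $O(k)$ vertices. To place an arbitrary formula in such a system we use a theorem of Bene\v s \cite{Be,Wa}: every permutation of $\{0,1\}^{d}$ is a product of $2d-1$ permutations, each of which leaves all but one specified binary digit unchanged. The factors can be found in time polynomial in $2^{d}$.

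\begin{theorem}
\label{encode}Let $F$ be a vertex-signed graph with $O(N)$ vertices and edges. In polynomial time we can construct a graph $H$ with $O(\sqrt N\log N)$ vertices, whose optional edges have weights in a fixed finite set of rational numbers, such that a specified coefficient of $N_{H}$ is $i(F)$ times a known factor.
\end{theorem}

\begin{proof}
Step 1. Write
\[
i(F)=\sum_{\sigma:V(F)\rightarrow\{0,1\}}\ \prod_{v}z_{v}^{\sigma_{v}}\prod_{vw\in E(F)}(1-\sigma_{v}\sigma_{w}).
\]
With $\oplus$ denoting addition modulo 2, we have $z_{v}^{\sigma_{v}}=(2z_{v})^{\sigma_{v}}(1/2)^{\sigma_{v}}$ and
\[
-15(1-\sigma_{v}\sigma_{w})=(5/2)^{\sigma_{v}}(5/2)^{\sigma_{w}}\sum_{\eta\in\{0,1\}}(-4)^{\eta}\,2^{\eta\oplus\sigma_{v}}\,2^{\eta\oplus\sigma_{w}}.
\]
So, up to a known factor, $i(F)$ is a sum over binary variables of a product of $O(N)$ \emph{terms}. Each term has the form $\rho^{\sigma_{a}}$ or $\rho^{\sigma_{a}\oplus\sigma_{b}}$, with $\rho\in\{2,-2,\frac12,\frac52,-4\}$. We shall also use terms $0^{\sigma_{a}\oplus\sigma_{b}}$, which force two variables to be equal.

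\medskip

Step 2. Let $m\geq2$ be the least power of 2 such that $m^{2}$ is at least twice the number of terms. A \emph{position} is a pair $(i,j)$ with $0\leq i,j<m$. Give each term its own pair of positions $(i,2j)$ and $(i,2j+1)$, and place the one or two variables of the term there. Let $\pi$ be a permutation of the positions that cyclically permutes the occurrences of each variable and fixes the unused positions. Write $\pi=\pi_{L-1}\cdots\pi_{0}$ as in Bene\v s's theorem, with $L=4\log_{2}m-1$.

Now take a square array of order $k=Lm=O(\sqrt N\log N)$, with rows $(\ell,i)$ and columns $(\ell,j)$, where $\ell$ is read modulo $L$. Each cell holds a binary variable. Place the terms of Step 1 in the cells with row $(0,i)$ and column $(0,j)$, according to their positions. Whenever $\pi_{\ell}(i,j)=(i^{\prime},j^{\prime})$, introduce two terms that force equality along the three cells
\[
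\big((\ell,i),(\ell,j)\big),\qquad\big((\ell+1,i^{\prime}),(\ell,j)\big),\qquad\big((\ell+1,i^{\prime}),(\ell+1,j^{\prime})\big).
\]
For fixed $\ell$, either $i^{\prime}=i$ for all positions or $j^{\prime}=j$ for all positions. Hence the middle cells are all different. The equalities therefore form disjoint cycles of cells, one for each cycle of $\pi$, and they identify precisely the occurrences of each variable. Unused cycles and cells contribute a known power of 2.

Each term $e$ involves the cells of a rectangle $R_{e}\times C_{e}$, where $R_{e}$ consists of one or two rows and $C_{e}$ of one or two columns. Different terms have different rectangles. If $\sigma(e)\in\{0,1\}$ denotes the sum of the variables in the rectangle modulo 2, then $i(F)$ is a known factor times
\begin{equation}
\sum_{\sigma\in GF(2)^{k\times k}}\ \prod_{e}\rho_{e}^{\sigma(e)}.\label{ising}
\end{equation}
There may be about $k^{2}/L$ terms, but only $O(k)$ different sets occur among the $R_{e}$ and $C_{e}$. Indeed, once $\ell$ and $i$ are given there are at most two possibilities for $i^{\prime}$, and the same holds for $j^{\prime}$.

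\medskip

Step 3. Let $\lambda_{e}=(1-\rho_{e})/(1+\rho_{e})$, which is defined and is not $-1$. For a set $Y$ of terms let $M(Y)$ be the sum over $GF(2)$ of the indicator matrices of their rectangles. Orthogonality of characters gives
\[
\sum_{Y:\,M(Y)=0}\ \prod_{e\in Y}\lambda_{e}=2^{-k^{2}}\sum_{\sigma}\prod_{e}\big(1+\lambda_{e}(-1)^{\sigma(e)}\big).
\]
As $1+\lambda_{e}(-1)^{\sigma(e)}=(1+\lambda_{e})\rho_{e}^{\sigma(e)}$, this is a known factor times (\ref{ising}).

Let $H$ have a vertex for each row and each column. For each set $X$ that occurs as an $R_{e}$ or a $C_{e}$, introduce adjacent vertices $p_{X}$ and $a_{X}$, and join $p_{X}$ to the members of $X$. For each term $e$, join $a_{R_{e}}$ to $a_{C_{e}}$ by an optional edge of weight $\lambda_{e}$. Then $H$ has $O(k)$ vertices. Eliminating all the pairs $p_{X},a_{X}$ from $H_{Y}$ by Lemma \ref{pivot} leaves the bipartite graph with biadjacency matrix $M(Y)$. Thus $\nu(H_{Y})=2k-2\,\mathrm{rank}\,M(Y)$, and the coefficient of $\tau^{2k}$ in $N_{H}$ is the sum displayed in Step 3.
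\end{proof}

\section{Removing the weights}

To include the line $x=1$, we define $Z(G)$ there to be the sum of $\prod_{v\in S}\alpha(v)\prod_{v\notin S}\beta(v)$ over the independent sets $S$, and we call a vertex plain if its weights are $(y-1,1)$.

Suppose $G$ has $n$ vertices, whose weight pairs lie in a fixed finite set $W$. Group the vertices into classes with equal weights. Then $Z(G)$ is a homogeneous polynomial of degree at most $n$ in the weight pair of each class. If $n+1$ pairwise nonproportional pairs are available, $Z(G)$ can be interpolated from at most $(n+1)^{|W|}$ values in which each class has one of these pairs. The same applies if only some of the classes are reweighted. Our task is to produce these pairs with $O(\log n)$ plain vertices each. We use a form of the familiar ping-pong argument.

\begin{lemma}
\label{pong}Let $a,b$ be elements of a number field, not both zero. Let $\Theta$ be a subset of the field that is unbounded with respect to some absolute value. Then there are $\theta_{0},\theta_{1}\in\Theta$ such that, for every $m$, the $2^{m}$ compositions of length $m$ of the maps
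\[
f_{i}(w)=\frac{1}{\theta_{i}(1+aw)+bw}\qquad(i=0,1)
\]
take distinct finite values at $1/\theta_{0}$.
\end{lemma}

\begin{proof}
Choose $0<\varepsilon\leq1$ with $|a|\varepsilon\leq\frac12$ and $|b|\varepsilon\leq1$. Choose $|\theta_{0}|\geq4/\varepsilon$ and $|\theta_{1}|>8|\theta_{0}|$, with $a\theta_{i}+b\neq0$. For $|w|\leq\varepsilon$ we have $1/(2|\theta_{i}|)\leq|f_{i}(w)|\leq4/|\theta_{i}|$. So $f_{0}$ and $f_{1}$ map the disk $|w|\leq\varepsilon$ injectively into itself, with disjoint images. This disk contains $1/\theta_{0}$.
\end{proof}

Suppose $x\neq1$. We call $w\in\mathbb{C}\cup\{\infty\}$ \emph{attainable} if some rooted planar graph of plain vertices can be reduced by Lemma \ref{red} to its root, in such a way that the reductions remain valid when the root is given other neighbors, and the root ends with weights $(\alpha,\beta)\neq(0,0)$ with $\alpha/\beta=w$. We call $\alpha/\beta$ the \emph{ratio} of a vertex. By Lemma \ref{red}(a), a pendant vertex with finite ratio $w^{\prime}$ changes a nonzero ratio $w$ according to the rule
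\begin{equation}
\frac1w\ \longmapsto\ \frac1w(1+tw^{\prime})+w^{\prime}.\label{rule}
\end{equation}
Consequently it multiplies $\gamma(w)=1+t/w$ by $1+tw^{\prime}$. Note that $\gamma(u)=0$ precisely on the parabola $y=1-(x-1)^{2}$.

\begin{lemma}
\label{mult}Suppose $x\neq1$, $t\neq0$, $\gamma(u)\neq0$ and $(x,y)$ is not of type I. Then there is a finite attainable $w$ such that $1+tw$ is neither zero nor a root of unity.
\end{lemma}

\begin{proof}
Suppose not. Let $\Omega$ be the set of nonzero attainable values, and let $\Lambda$ be the multiplicative monoid generated by the numbers $1+tw$ with $w\in\Omega\setminus\{\infty\}$. The field $\mathbb{Q}(u,t)$ contains only finitely many roots of unity, so $\Lambda$ and $\Omega$ are finite, and $U=\Lambda\setminus\{0\}$ is a group. The map $\gamma$ is injective, with $\gamma(\infty)=1$, and $\gamma(\Omega)$ is closed under multiplication by $\Lambda$.

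We claim that $\infty\in\Omega$. There are $|U|$ elements $w\in\Omega$ with $\gamma(w)\in\gamma(u)U$. If one is $\infty$ we are done. Otherwise their values $1+tw$ are $|U|$ distinct elements of $\Lambda\setminus\{1\}$, so one of them is 0. Then $0\in\Lambda$, and $\gamma(-1/t)=1-t^{2}$ lies in $\gamma(u)U$. From $0\in\Lambda$ we get $0\in\gamma(\Omega)$, that is, $-t\in\Omega$. Hence $1-t^{2}\in\Lambda$, and as $t\neq\pm1$ we have $1-t^{2}\in U$. It follows that $\gamma(u)\in U$, so $1\in\gamma(\Omega)$. This proves the claim.

A root with ratio $\infty$ and a pendant vertex with ratio $w$ reduce to a vertex with ratio $1/w$. So the attainable values are closed under inversion. Now attach to a root with ratio $\infty$ a triangle whose other two vertices have attainable ratios different from $\pm1$. Lemma \ref{red}(b) combines these two vertices, and it multiplies their values of
\[
\chi(w)=\frac{\beta+\alpha}{\beta-\alpha}=\frac{1+w}{1-w}.
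\]
After one more inversion we see that the attainable values of $\chi$ other than $0$ and $\infty$ are closed under multiplication. Being finite in number, they are roots of unity.

Thus any $w\in\Omega\setminus\{1,-1,\infty\}$ is purely imaginary, and $1/w$ is a negative multiple of $w$. The numbers $1+tw$ and $1+t/w$ lie in $\Lambda$, hence in the closed unit disk. But $1$ lies strictly between them, which is impossible. We conclude that $\Omega\subseteq\{1,-1,\infty\}$.

In particular $u=\pm1$. Then $\gamma(u)=1+tu=y$, which is not $0$ or $1$, and $y^{2}\in\gamma(\Omega)\subseteq\{y,2-y,1\}$. As $y\in\Lambda$ is a root of unity, this forces $y=-1$. So $(x,y)$ is $(0,-1)$ or $(2,-1)$, a contradiction.
\end{proof}

We shall use Kronecker's theorem in the following form: if a nonzero element $\mu$ of a number field is not a root of unity, then $|\mu|>1$ for some absolute value of the field, archimedean or not.

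\begin{theorem}
\label{weights}Suppose $(x,y)$ is not of type I and $y\neq1-(x-1)^{2}$. Then computing $Z$ on $n$-vertex planar graphs with weights in a fixed finite set reduces to evaluating $q$ on planar graphs with $O(n\log n)$ vertices.
\end{theorem}

\begin{proof}
First suppose $x\neq1$, and let $\Theta$ consist of the reciprocals of the nonzero attainable values. If $t=0$ then $\ell$ plain leaves on a plain root give $1/u+\ell u\in\Theta$, by (\ref{rule}). If $t\neq0$, let $\mu=1+tw$ be given by Lemma \ref{mult}. Then $\ell$ pendant copies of the corresponding rooted graph give $\theta\in\Theta$ with $1+t\theta=\gamma(u)\mu^{\ell}$. In either case $\Theta$ is unbounded for some absolute value.

Apply Lemma \ref{pong} with $(a,b)=(t,1)$. By (\ref{rule}), a path whose vertices are the roots of copies of two fixed graphs realizes any composition of $f_{0}$ and $f_{1}$. So we obtain $n+1$ nonproportional weight pairs, each realized by a rooted planar graph with $O(\log n)$ plain vertices. Attaching these at the vertices of a planar graph preserves planarity, and the theorem follows by interpolation.

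Now suppose $x=1$, so that $\lambda=y-1\neq0$. The numbers $1+\lambda$, $1+2\lambda$ and $1+3\lambda$ lie on a line through $1$. At most one of them is zero and at most one has modulus 1. Choose $s\leq3$ so that $\mu=1+s\lambda$ has neither property. Attaching $\ell$ copies of $K_{s+1}$ at a plain root gives it the weights $(\lambda,\mu^{\ell})$. A pendant vertex with ratio $w^{\prime}$ multiplies $\beta/\alpha$ by $1+w^{\prime}$. So the same argument applies, with $\Theta=\{\mu^{\ell}/\lambda:\ell\geq0\}$ and $(a,b)=(1,0)$.
\end{proof}

\section{An exceptional parabola}

In this section $y=1-(x-1)^{2}$ and $(x,y)$ is not of type I. Thus $u=-t$ and $t\neq0,\pm1$. Pendant vertices no longer change the ratio of a plain vertex. Twins do change it, but they destroy planarity except at vertices of small degree. We therefore need a way to remove crossings in which the only weighted vertices have degree two.

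A \emph{linear gadget} is a weighted bipartite graph whose two classes of vertices are called \emph{variables} and \emph{checks}. Some variables are \emph{ports}. The gadget may be inserted in any weighted graph, provided that only the ports receive additional neighbors. We regard the ports as forced. By Lemma \ref{red}(a), a port with weights $(\alpha,\beta)$ may be regarded as a forced port with a pendant check of weights $(\beta,\alpha)$.

When $t=2^{j/2}$ a linear gadget has a \emph{signature}, modeled on the usual relation between binary matroids and linear codes \cite{Gr}. Give each variable a value in $GF(2)^{j}$. A check with weights $(\alpha,\beta)$ contributes the factor
\[
\beta+\alpha t\,[\text{the values of its neighbors sum to }0].
\]
A variable that is not a port and has value $\xi$ contributes $\beta[\xi=0]+\alpha/t$. The signature is the product of these factors, summed over the values of the variables that are not ports. It is a function of the values of the ports.

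\begin{lemma}
\label{sig}Consider two linear combinations of linear gadgets with the same ports, whose weights and coefficients are Laurent polynomials in $t$. If their signatures agree for all large $j$, then for every $t\neq0$ they give the same value of $Z$ in every graph.
\end{lemma}

\begin{proof}
Expanding in the weights, we may work with gadgets whose vertices are all forced. Allow two operations, performed simultaneously on rows and columns of the adjacency matrix: adding one check to another, and adding a variable that is not a port to another variable. They change no nullity, no signature and no adjacency outside the gadget.

Gaussian elimination with these operations leaves isolated edges, isolated vertices, and linearly independent checks adjacent only to ports. These checks define a subspace $X$ of $GF(2)^{d}$, where $d$ is the number of ports, and they may be replaced with any other independent checks that define $X$. An isolated edge contributes the factor 1 and an isolated vertex contributes the factor $t$, both to $Z$ and to the signature.

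So each combination is equivalent to a sum $\sum_{X}c_{X}(t)\Gamma_{X}$, where $\Gamma_{X}$ is a fixed gadget defining $X$ and $c_{X}$ is a Laurent polynomial. The signature of $\Gamma_{X}$ is $t^{d-\dim X}$ times the indicator function of $X\otimes GF(2)^{j}$. For $j\geq d$ these functions are linearly independent, because for each $X$ there is a point that lies in $X^{\prime}\otimes GF(2)^{j}$ if and only if $X\subseteq X^{\prime}$. Thus the coefficients $c_{X}$ of the two combinations agree at infinitely many values of $t$.
\end{proof}

A \emph{link} is a path $v,f,v^{\prime}$ in which $f$ is forced and has degree two.

\begin{lemma}
\label{swap}(a) If a link has one plain end and one forced end, then making the forced end plain multiplies $Z$ by $-t$.

(b) Two crossing links with plain ends may be replaced with a linear gadget drawn without crossings, at the cost of a fixed nonzero factor in $Z$. All vertices of the gadget are plain, except for some checks of degree two.
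\end{lemma}

\begin{proof}
Let $\kappa=t^{2}$. In a signature a plain port with value $\xi$ contributes $-t[\xi\neq0]$, any other plain variable contributes $-[\xi\neq0]$, and a plain check contributes $1-\kappa[\text{sum}=0]$. The check of a link contributes $t[\xi=\xi^{\prime}]$. Part (a) now follows from Lemma \ref{sig}.

For (b) we may confine attention to nonzero values. Fix the value $\xi\neq0$ of a \emph{control} variable, and consider matrices indexed by the $\kappa-1$ nonzero values $\eta,\eta^{\prime}$ of two other variables. Let $J$ be the all-ones matrix, and let $\delta$ have entries $[\eta=\eta^{\prime}=\xi]$. Let $\Sigma$ be the matrix of the permutation that fixes $\xi$ and sends every other $\eta$ to $\eta+\xi$. Then $\Sigma-\delta$ has entries $[\xi+\eta+\eta^{\prime}=0]$. Each of these matrices is the signature of a linear combination of gadgets, and matrix products correspond, up to sign, to chains of plain variables with a common control. The relations
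\[
\delta^{2}=\delta J\delta=\Sigma\delta=\delta,\qquad J\delta J=\Sigma J=J,\qquad J^{2}=(\kappa-1)J
\]
hold for every $j$. By Lemma \ref{sig} we may use them at our given value of $t$.

For any constant $c$, a weighted check of degree two between $\eta$ and $\eta^{\prime}$ gives $1+cJ$, and one between $\xi$ and $\eta$ gives the diagonal matrix $1+c\delta$. A plain check adjacent to all three variables gives
\[
J-\kappa(\Sigma-\delta)=-\kappa\,\Sigma\,(1-\delta-J/\kappa).
\]
The relations imply that $(1-\delta-J/\kappa)(1-\delta-\delta J-J\delta)=1$. We now factor the second matrix.

Choose an integer $s\notin\{1,2,2-\kappa\}$, put $c=(\kappa-1)/(s-1)$, and choose $g,h$ with $g+h=s$ and $gh=(s-2)/(1+c)$. The numbers $c$, $1+c$, $g$ and $h$ are nonzero. As $c(g+h-1)=\kappa-1$, the coefficient of $J$ vanishes in the following product:
\[
\Big(1-\frac{J}{ch}\Big)(1+c\delta)\Big(1-\frac{J}{cg}\Big)=1+c\delta-\frac{J\delta}{h}-\frac{\delta J}{g}.
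\]
Multiplying by $1+(g-1)\delta$ on the left and by $1+(h-1)\delta$ on the right, we obtain
\[
1+\big(gh(1+c)-g-h+1\big)\delta-\delta J-J\delta=1-\delta-\delta J-J\delta.
\]
So a plain check followed by five checks of degree two realizes a nonzero multiple of $\Sigma$. This gadget is a path from the input variable to the output variable, with a fan of connections to the control. It can be drawn in a triangle with these three variables at the corners.

Finally we use the standard exchange of two values by three additions. Take plain ports $a,b,a^{\prime},b^{\prime}$ and another plain variable $m$. Use three copies of the gadget, whose (control, input, output) triples are
\[
(a,b,m),\qquad(m,a,b^{\prime}),\qquad(b^{\prime},m,a^{\prime}).
\]
If $a$ and $b$ have different values then $m=a+b$, $b^{\prime}=b$ and $a^{\prime}=a$. If they have the same value then all five variables have that value. By Lemma \ref{sig} the whole is equivalent to a nonzero multiple of two links, from $a$ to $a^{\prime}$ and from $b$ to $b^{\prime}$. The three triangles form a strip, with the ports on its boundary in the cyclic order $b,a,b^{\prime},a^{\prime}$, as required.
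\end{proof}

\begin{theorem}
\label{parabola}The conclusion of Theorem \ref{weights} also holds at the points of the parabola $y=1-(x-1)^{2}$ that are not of type I.
\end{theorem}

\begin{proof}
To \emph{double} a vertex is to replace it with two adjacent plain twins. By Lemma \ref{red}(b) they act as one vertex with weights $(-2t,1+t^{2})$, for which $\gamma=(1-t^{2})/2\neq0$. A plain leaf multiplies $\gamma$ by $1-t^{2}=y\neq0$. If $y$ is a root of unity then $|2-y|>1$, because $y\neq1$, and a doubled leaf multiplies $\gamma$ by $y/(2-y)$. So one of the two kinds of leaf has a multiplier that is neither zero nor a root of unity.

As in the proof of Theorem \ref{weights}, Lemma \ref{pong} gives $n+1$ nonproportional weight pairs. Each is realized by a rooted tree with $O(\log n)$ vertices in which the root, all other non-leaves and possibly the leaves are doubled. Such a graph is built from the edge between the two copies of the root by gluing triangles and copies of $K_{4}$ along edges. It can therefore be drawn beside that edge without crossings.

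Given a weighted planar graph $G$, first split vertices so that all degrees are at most three. The graph remains planar and has $O(n)$ vertices. Interpolate, replacing every vertex with one of the doubled trees. Doubling the vertices of a planar graph of bounded degree creates $O(n)$ crossings, and these can be kept off the short edges that join twins. Hence each resulting graph has $O(n\log n)$ vertices, all plain, and is drawn with $O(n)$ crossings.

If an edge $vw$ of such a graph is crossed, split $v$ repeatedly along that edge, so that each crossing lies on its own link and these links are disjoint. Use Lemma \ref{swap}(a) to make all the copies of $v$ plain. When this has been done for every crossed edge, remove the crossings with Lemma \ref{swap}(b). The graph is now planar. Its non-plain vertices are $O(n)$ in number and have weights in a fixed finite set, and each has exactly two neighbors, both plain.

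Doubling these vertices preserves planarity. So a second interpolation, in which only they are replaced with doubled trees, produces planar graphs with $O(n\log n)$ vertices, all plain.
\end{proof}

\section{The classification}

\begin{theorem}
\label{main}Let $(x,y)$ be an algebraic point. Counting the satisfying assignments of a 3CNF formula of size $N$ reduces in polynomial time to evaluating $q$ at $(x,y)$ on simple planar graphs with

(a) $O(N^{2}\log N)$ vertices, if $(x,y)$ is of type II;

(b) $O(N\log^{3}N)$ vertices, if $(x,y)$ is of type III.
\end{theorem}

\begin{proof}
(a) Let $F$ be given by Lemma \ref{sat}(b). If $x=1$ then $i(F)$ is itself a value of $Z$. If $x\neq1$ then Proposition \ref{ind} expresses $i(F)$ by means of a weighted planar graph with $O(N^{2})$ vertices. Apply Theorem \ref{weights} or Theorem \ref{parabola}.

(b) By Lemma \ref{sat}(a) and Theorem \ref{encode}, it suffices to find one coefficient of $N_{H}$, where $H$ has $K=O(\sqrt N\log N)$ vertices. By Proposition \ref{extract} it suffices to find $N_{H_{j}}(t)$ for $K+1$ graphs $H_{j}$ with at most $2K$ vertices. Theorem \ref{planar} expresses each of these numbers by means of a weighted planar graph with $O(N\log^{2}N)$ vertices. Again apply Theorem \ref{weights} or Theorem \ref{parabola}.
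\end{proof}

\begin{corollary}
\label{class}Consider the evaluation of $q$ at an algebraic point on simple planar graphs with $n$ vertices.

(a) At a point of type I it can be done in polynomial time.

(b) At a point of type II it is $\#P$-hard, and it can be done in time $2^{O(\sqrt n)}$. Assuming \#SH, it cannot be done in time $2^{O(n^{1/2-\varepsilon})}$ for any $\varepsilon>0$.

(c) At a point of type III it is $\#P$-hard, and it can be done in time $2^{O(n)}$. Assuming \#SH, it cannot be done in time $2^{O(n^{1-\varepsilon})}$ for any $\varepsilon>0$.
\end{corollary}

\begin{proof}
The upper bounds come from Proposition \ref{upper} and the definition of $q$. By Theorem \ref{main}, either of the faster algorithms would count satisfying assignments in time $2^{O(N^{1-\varepsilon^{\prime}})}$ for some $\varepsilon^{\prime}>0$.
\end{proof}

For the vertex-nullity polynomial $q_{N}(G;y)$ the values of type I are $-1$, $0$ and $2$, and those of type II are the remaining numbers $1\pm2^{j}$ with $j\geq1$.

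If Lemma \ref{sat}(a) is used in the proof of Theorem \ref{main}(a), and the steps that serve only to ensure planarity are omitted, the result is a reduction to general graphs with $O(N\log N)$ vertices. So, assuming \#SH, planarity lowers the exponent of the running time precisely at the points of type II.

\bigskip

The point $(2,1)$ has a consequence that can be stated without the interlace polynomial. Let $G$ be a bipartite graph with biadjacency matrix $M$. Then $q(G;2,1)$ counts the nonsingular square submatrices of $M$ over $GF(2)$. This is the number of bases of the binary matroid represented by $(I\ M)$, for which $G$ is a \emph{fundamental graph}.

\begin{corollary}
Assuming \#SH, for no $\varepsilon>0$ can the bases of an $n$-element binary matroid be counted in time $2^{O(n^{1-\varepsilon})}$, even if the matroid is given by a planar fundamental graph.
\end{corollary}

\begin{proof}
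We check that when $t=0$ the reduction can be confined to bipartite graphs. The graph $H$ of Theorem \ref{encode} is bipartite, with classes of equal size. In Proposition \ref{extract} adjoin $j$ vertices to each class instead, joined by optional edges of weight 1 to all vertices of the other class. If a square matrix has corank $d$, the probability that $j$ random rows and $j$ random columns make it nonsingular depends only on $j$ and $d$. It is zero for $j<d$ and positive for $j=d$, so the linear system is again triangular.

Splitting preserves bipartiteness, and so do edge gadgets placed between the two classes. The same is true of Lemma \ref{cross} if the names are chosen so that $a$ and $c$ lie in the same class. Finally, the rooted graphs used in Theorem \ref{weights} when $t=0$ may be taken to be trees.
\end{proof}

The lower bounds of Corollary \ref{class} remain valid if loops are allowed. The proof of Proposition \ref{upper} uses the evenness of ranks, however, and we have not classified the points of types I and II for looped planar graphs. It would also be interesting to have the corresponding classification for the graph bracket polynomial, in which the sum runs over sets of loops rather than sets of vertices.

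\end{document}
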